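\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{MAIN}[THM]{Main Theorem}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}
\newtheorem{REM}[THM]{Remark}
\newtheorem{PAR}[THM]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cat}{Cat}
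\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\PDer}{PDer}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\dia}{dia}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\lax}{lax}

\title{Derivator Six-Functor-Formalisms --- Construction over Arbitrary Localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Fibered multiderivators over an $\infty$-category are extended along {\em arbitrary two-dimensional localizations} of the base, that is, along functors which repeatedly adjoin left or right adjoints and invert 2-morphisms. It is shown that a strong left fibered multiderivator extends if and only if the adjoints in question exist on its fibers, commute with homotopy colimits, and satisfy the imposed relations. The strong extension is unique. Neither fiber products, nor base change, nor compactifications are required. This yields derivator six-functor-formalisms over derived and stacky bases, and a version over zigzags for theories in which base change fails. An example shows that strongness cannot be omitted.

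\tableofcontents

\section{Introduction}

Many cohomology theories come with categories of coefficients, one for each space, which are related by functors $f^*, f_*, f_!, f^!, \otimes, \mathcal{HOM}$. Usually $f^*$ and $\otimes$ are easy to construct with all their coherences, and the other functors arise by taking adjoints and composing. For descent arguments one also needs {\em coherent} diagrams whose arrows involve these other functors. H\"ormann \cite{H1} encodes them in a left and right fibered multiderivator over the correspondences $\cS^{\cor}$, called a {\bf derivator six-functor-formalism}.

\begin{PAR}
His construction starts with an ordinary (opmulti)category $\cS$ with pull-backs and a fibered multiderivator $\DD \to \SSS^{\op}$ in which $f_*$ commutes with homotopy colimits and satisfies base change and the projection formula. It produces a left fibered multiderivator over the correspondences with $f_!=f_*$ \cite[Main Theorem~6.2]{H1}. This is also right fibered if the fibers are stable and perfectly generated \cite[Main Theorem~6.3]{H1}. The sequel \cite{H2} treats $f_! = \overline{f}_* \iota_!$ over an ordinary category with compactifications, and \cite{H3} passes to higher stacks by descent. These constructions depend on the explicit shape of correspondences.
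\end{PAR}

\begin{EX}[Grothendieck duality]\label{EXQCOH}
For quasi-coherent sheaves on schemes of finite type over a field, $Rf_*$ commutes with homotopy colimits and has a right adjoint \cite{Nee}. However, base change fails for the self-intersection of a point on a line, so the above theorems do not apply. One can pass to derived schemes, which form an $\infty$-category. One can also impose base change for Tor-independent squares only, and then zigzags of morphisms no longer reduce to correspondences.
\end{EX}

In this article we prove an extension theorem in which the shape of the new base plays no role.

\subsection*{Definition of localizations}

We call a functor $u: \cA \to \cB$ of $(\infty,2)$-categories a {\bf localization} if it is obtained by a finite or infinite sequence of steps, each of which freely adjoins left or right adjoints, or inverts 2-morphisms (Definition~\ref{DEFLOC}). The word is borrowed from Chu \cite{Chu}. Correspondences are localizations of $\cS^{\op}$. This was proposed by Gaitsgory and Rozenblyum \cite{GR} and proved by Macpherson \cite{Mac} and Stefanich \cite{Ste}, and for two classes of adjoints by Cnossen, Lenz and Linskens \cite{CLL}. Without base change one obtains 2-categories of zigzags \cite{DPP, RR, Abe}.

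A fibered derivator $\DD$ over $\cA$ has an {\bf underlying pseudo-functor} $|\DD|: a \mapsto \DD_a$, with values in the ordinary 2-category of pre-derivators. It extends to $\cB$ precisely if the required adjoints exist and the required 2-morphisms are invertible.

\subsection*{Construction of the extension}

{\bf Theorem \ref{MAIN1}.} {\em Let $\cA$ be a small (symmetric monoidal) $\infty$-category, $u: \cA \to \cB$ a (symmetric monoidal) localization, and $\DD \to \mathbb{A}$ a strong left fibered (symmetric multi-)derivator. Then $\DD$ extends to a lax left fibered (symmetric multi-)derivator
\[ \EE \to \BB^{\lax} \]
if and only if $|\DD|$ extends to a (lax symmetric monoidal) pseudo-functor on $\cB$ which maps all 1-morphisms to cocontinuous morphisms. In this case there is a strong extension, and it is unique.}

\medskip
{\bf Theorem \ref{MAIN2}.} {\em If $\DD$ is also right fibered, then $\EE|_{\BB}$ is right fibered if and only if the functors $f_\bullet: \EE(\cdot)_b \to \EE(\cdot)_{b'}$ between the underlying categories have right adjoints.}

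\medskip
Here {\em strong} refers to the lifting axiom by which stable derivators are triangulated, cf.\ Appendix~\ref{APP}. Without it Theorem~\ref{MAIN1} is false, already for a base with one non-identity morphism (Proposition~\ref{COUNTER}).

If $\DD$ comes from a functor $\cA \to \mathrm{CAT}_\infty$ with the required adjoints, one can simply extend that functor. But we are given only homotopy categories of diagrams, and a model need not exist (Remark~\ref{NOMODEL}). The idea is therefore the following. A coherent diagram $X$ over $S: I \to \cB$ should determine objects $c_\bullet X_i$ for all $c: S_i \to u(a)$. These form a diagram over $\cA$, on which $\DD$ can be evaluated. We {\em define} $\EE(I)_S$ as the category of such diagrams which respect the adjoints. Functoriality is then automatic, and the problem is to recover $\DD$ from $\EE$. As in \cite{CLL}, we use that $\cB(b,-)$ is a {\em free} functor with the prescribed adjoints. It is built from a few cells by colimits, and we show that a strong fibered derivator turns these colimits into weak limits.

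\subsection*{Correspondences and zigzags}

Section~\ref{SECAPPL} contains two applications. Corollary~\ref{CORSPAN} constructs derivator six-functor-formalisms over an $\infty$-category, with $f_!=f_*$, with $f^!=f^*$, or of mixed type. Corollary~\ref{CORZIG} removes pull-backs and base change from the hypotheses altogether. Thus both options of Example~\ref{EXQCOH} are available.

Some parts of \cite{H1} are not contained in our results. We use all small categories as diagrams, and our bases are small categories or symmetric monoidal categories, rather than general multicategories. For its particular base, \cite[Main Theorem~6.2]{H1} needs no strongness. Finally, over lax transformations we construct only the left fibered extension, and not the right fibered one which also appears in \cite[Main Theorem~6.3]{H1}.

\section{Fibered multiderivators over $(\infty,2)$-categories}

\begin{PAR}
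Pre-derivators have domain $\Cat$ and locally small values. They form a 2-category $\PDer$. All (fibered) derivators are infinite, i.e.\ satisfy (Der1) for all small coproducts. As in \cite{H1}, ``left'' refers to left Kan extensions, and $p$ denotes projections to the point. We use weak 2-categories and pseudo-functors, and read the axioms of \cite{H1} accordingly. Limits of categories are pseudo-limits. An $\infty$-category is a quasi-category, and categories are identified with their nerves.
\end{PAR}

\begin{DEF}\label{DEFLOC}
A functor $v: \cC \to \cC'$ of small $(\infty,2)$-categories is an {\bf elementary localization} in either of the following cases.
\begin{itemize}
\item[(a)] There are sets $L, R$ of 1-morphisms of $\cC$ such that, for every $(\infty,2)$-category $\cK$, restriction identifies $\Fun(\cC',\cK)$ with the following locally full subcategory of $\Fun(\cC,\cK)$. The objects are the $D$ such that $D(f)$ has a left adjoint for $f \in L$ and a right adjoint for $f \in R$. The 1-morphisms are the natural transformations whose exchange morphisms with these adjoints are invertible.
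\item[(b)] There is a set of 2-morphisms of $\cC$ such that, for every $\cK$, restriction identifies $\Fun(\cC',\cK)$ with the full subcategory of functors inverting them.
\end{itemize}
A {\bf localization} $u: \cA \to \cB$ is the composition of a finite or infinite sequence $\cA = \cB_0 \to \cB_1 \to \cdots$ of elementary localizations. A {\bf symmetric monoidal localization} is a symmetric monoidal functor which is a localization.
\end{DEF}

Elementary localizations exist for every choice of the sets. They are push-outs of copies of the inclusion of an arrow into the free adjunction \cite{RV}, resp.\ of the collapse of the free 2-morphism, cf.\ \cite[Section~2]{CLL}. A localization $u$ is essentially surjective, and $u^*$ is a locally full inclusion. Hence it is a {\em property} of a functor on $\cA$, or of a natural transformation, to extend to $\cB$.

\begin{LEMMA}\label{PRODUCT}
Finite products of localizations are localizations.
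\end{LEMMA}
\begin{proof}
Let $v$ be elementary, and use $\Fun(\cC' \times \mathcal{E},\cK) = \Fun(\mathcal{E},\Fun(\cC',\cK))$. In case (b) it shows that $v \times \id_{\mathcal{E}}$ is elementary. In case (a) it shows that $v \times \id_{\mathcal{E}}$ adjoins adjoints to the $(f,\id_e)$, and then inverts the exchange morphisms of the squares $f \times g$ for $g$ in $\mathcal{E}$. Now perform the steps of the factors alternately.
\end{proof}

\begin{PAR}\label{WEIGHTS}
The objects of $\cW(\cB) := \Fun(\cB,\Cat_\infty)$ are called {\bf weights}. We write $y(b) := \cB(b,-)$. The underlying $\infty$-category of $\cW(\cB)$ is presentable. Colimits and products with categories are computed object-wise, and $u^*$ has a left adjoint $u_!$.

For a diagram $S: I \to \cB$, let $W_S$ be the weight such that $\Hom(W_S, D)$ is the $\infty$-category of sections of the coCartesian fibration classified by $D \circ S$. It is a lax colimit of the $y(S_i)$. By \cite{GHN}, $W_S(b) \to I$ is the Cartesian fibration with fibers $\cB(S_i,b)$. We thus have
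\[ u_! W_S = W_{uS}, \qquad W_{\alpha^*T} = W_T \times_J I \quad \text{for } \alpha: I \to J, \]
and the maps $y(S_i) \to W_S$ are jointly essentially surjective at each $b$.
\end{PAR}

\begin{PAR}
Let $\Diag(\cB)$ be the 2-category of pairs $(I,S)$, in which the category of morphisms $(I,S) \to (J,T)$ is the homotopy category of $\Hom(W_S,W_T)$. By \ref{WEIGHTS}, a 1-morphism is a functor $\alpha$ together with a {\bf lax transformation} $\xi: \alpha^*T \to S$. This has components $\xi_i$ and coherent 2-morphisms $S(g)\xi_i \Rightarrow \xi_{i'}T(\alpha g)$ for $g: i \to i'$. A 2-morphism $(\alpha,\xi) \Rightarrow (\beta,\zeta)$ is a natural transformation $\mu: \alpha \Rightarrow \beta$ with a homotopy class of modifications $\xi \Rightarrow \zeta \circ T(\mu)$.

Diagrams of shape $I$, lax transformations, and classes of modifications form the values $\BB^{\lax}(I)$ of a lax pre-2-derivator. For an ordinary 2-category it is the represented one of \cite{H1}. For an $\infty$-category $\cA$ we get the homotopy 2-categories $\mathbb{A}(I)$ of the $\Fun(I,\cA)$. We write $\BB$ for the pre-2-derivator of the underlying $\infty$-category of $\cB$.
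\end{PAR}

\begin{PAR}\label{PRE}
Let $\Pre(\cB)$ be the 2-category of pseudo-functors
\[ \EE: \Diag(\cB)^{1-\op} \to \mathcal{CAT}, \qquad (I,S) \mapsto \EE(I)_S, \qquad (\alpha,\xi) \mapsto \xi_\bullet \alpha^*. \]
By the Grothendieck construction, these are the morphisms $\EE \to \BB^{\lax}$ satisfying (FDer0 left). Morphisms in $\Pre(\cB)$ are those preserving coCartesian arrows. The {\bf fiber} $\EE_{I,S}$ is the pre-derivator $\EE(I \times -)_S$. The fibers over objects form the pseudo-functor $|\EE|: \cB \to \PDer$.

Such an $\EE$ is a {\bf lax left fibered derivator} if it satisfies (Der1), (Der2) and (FDer3--5 left). By \cite[Theorem~4.2]{H1} it suffices for (FDer3--4 left) that, for each {\em opfibration} $\alpha$, the functor $\alpha^*$ has a left adjoint computed by homotopy colimits over the fibers of $\alpha$. Then (FDer5 left) can be tested point-wise, and says that $|\EE|$ maps all 1-morphisms to cocontinuous morphisms. We will use the base change formulas for comma squares and for pull-backs of opfibrations \cite[Proposition~2.3.23]{H0}.
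\end{PAR}

\begin{PAR}\label{MONOIDAL}
Let $\cB$ be symmetric monoidal. The base multicategories are then representable. A lax left fibered symmetric multiderivator therefore consists of an $\EE$ as above, a unit in $\EE(\cdot)_1$, a morphism
\[ \boxtimes: \mathrm{pr}_1^*\EE \times \mathrm{pr}_2^*\EE \to \otimes^*\EE \quad \text{in } \Pre(\cB^2), \]
and the constraints of a lax symmetric monoidal pseudo-functor. These constraints are invertible 2-morphisms in the $\Pre(\cB^n)$, subject to equations. The push-forward along $\xi: S_1 \otimes \cdots \otimes S_n \to T$ is $\xi_\bullet(- \boxtimes \cdots \boxtimes -)$. Axiom (FDer5 left) asks in addition that $\boxtimes: \EE_b \times \EE_{b'} \to \EE_{b \otimes b'}$ be cocontinuous in each variable.
\end{PAR}

\section{Strong fibered derivators}

We call a functor {\bf smothering} if it is full, essentially surjective and conservative. Such functors are bijective on isomorphism classes and stable under pull-back.

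\begin{DEF}[cf.\ {\cite[Definition~1.45]{Len}}]
A pre-derivator $\PP$ is {\bf strong} if it satisfies (Der2) and $\dia: \PP(I \times \Gamma) \to \Fun(\Gamma,\PP(I))$ is smothering for all $I$ and all free categories $\Gamma$. A fibered derivator is {\bf strong} if all its fibers $\DD_{I,S}$ are strong.
\end{DEF}

In a strong left derivator, an incoherent diagram of free shape has a homotopy colimit, namely that of a coherent lift. It is a weak colimit, and cocontinuous morphisms preserve it.

The following is a Whitehead theorem in the spirit of Arlin \cite{Arl}.

\begin{LEMMA}\label{WHITEHEAD}
A morphism $F: \PP \to \PP'$ of strong pre-derivators which is bijective on isomorphism classes at every $I$ is an equivalence.
\end{LEMMA}
\begin{proof}
Fix $I$. For every free $\Gamma$, the functor $\Fun(\Gamma,\PP(I)) \to \Fun(\Gamma,\PP'(I))$ is bijective on isomorphism classes. Let $X,Y \in \PP(I)$, and let $\Gamma$ consist of two objects and one arrow for each $h: FX \to FY$. The tautological diagram of shape $\Gamma$ lifts to $\PP(I)$, and the vertices of the lift are isomorphic to $X$ and $Y$. Hence there are morphisms $g_h: X \to Y$ and automorphisms $a, b$, independent of $h$, with $Fg_h = bha$. As $h \mapsto bha$ is bijective, $F$ is full. If $Fg = Fg'$, the parallel pairs $(g,g')$ and $(g,g)$ are isomorphic diagrams, so $g=g'$.
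\end{proof}

\begin{PAR}\label{WEAKLIMIT}
Consider a cone over a discrete diagram, a cospan, or a tower of pre-derivators. We call it a {\bf weak limit} if at every $I$ the functor from the vertex to the limit is bijective on isomorphism classes. Lemma~\ref{WHITEHEAD} implies: {\em a morphism between weak limits with strong vertices, which is an equivalence on the diagrams, is an equivalence on the vertices.}
\end{PAR}

Until the end of Section~\ref{SECSSET}, let $\DD$ be a strong left fibered derivator over an $\infty$-category $\cA$. So is each shift $\DD(- \times I)$, and we therefore suppress the variable $I$ in proofs about fibers. We also omit restrictions of a given base diagram from the notation.

\begin{LEMMA}\label{GLUE}
Let $S: C \to \cA$ be a diagram.
\begin{enumerate}
\item Let $i: C' \to C$ be a sieve with complement $j: C'' \to C$. Let $\Gl(C,C')$ be the category of triples $X' \in \DD(C')$, $X'' \in \DD(C'')$, $\varphi: j^*i_!X' \to X''$. Then $\DD(C) \to \Gl(C,C')$ is smothering.
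\item If $C$ is the union of an increasing sequence of sieves $i_n: C_n \to C$, then $\DD(C) \to \lim_n \DD(C_n)$ is smothering.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Both functors are conservative by (Der2). It thus suffices to lift each object $x$ of the target to an $X$ such that every morphism from $x$ to the image of any $Y$ lifts to $X \to Y$. Indeed, every other lift of $x$ is then isomorphic to $X$ over $x$.

1. Let $X$ be a homotopy push-out of $i_!X' \leftarrow j_!j^*i_!X' \to j_!X''$. The functors $i_!$ and $j_!$ are fully faithful, and $i^*j_!$ has initial values. Hence $i^*$ inverts the right arrow and $j^*$ inverts the left one, so $X$ lifts the triple. A morphism from the triple to the image of $Y$ is a cocone under this span. It lifts since $X$ is a weak colimit.

2. Let $X$ be a homotopy colimit of the sequence $i_{n,!}X_n$. On $C_m$ this sequence is constant with value $X_m$ for $n \geq m$, so $X$ lifts $(X_n)$. Again, morphisms to the image of $Y$ are cocones.
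\end{proof}

\section{Simplicial sets and weights as diagrams}\label{SECSSET}

\begin{PAR}
For a simplicial set $K$ with a map $S: K \to \cA$ we define the pre-derivator
\[ G(K) := \lim_{x: A \to K} \DD_{A,Sx}, \]
where the limit is over the ordinary category of small categories over $K$. Its objects are compatible families $(X_x)$. If $K$ is a category, then $G(K) = \DD_{K,S}$.

Let $\Delta/K$ be the category of simplices, $\lambda_K: \Delta/K \to K$ the last vertex map, and $w$ the class of morphisms in $\Delta/K$ which preserve the last vertex. These lie over identities of $\cA$. Let $\DD_{\Delta/K}^w \subset \DD_{\Delta/K}$ consist of the diagrams which invert $w$. The use of $\Delta/K$ follows \cite{Cis, HEn, Arl}.
\end{PAR}

\begin{LEMMA}\label{SIMPLICES}
\begin{enumerate}
\item Evaluation at $\lambda_K$ is an equivalence $G(K) \to \DD^w_{\Delta/K}$. In particular, $G(K)$ is a strong left derivator whose isomorphisms and homotopy colimits are detected at the vertices of $K$.
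\item For a map $K \to J$ and an opfibration $\alpha: I \to J$ we have $G(K \times_J I) \cong \lim_{A \to K} \DD_{A \times_J I}$. The restriction $G(K) \to G(K \times_J I)$ has a left adjoint $\alpha_!$, which commutes with restriction along every map $K' \to K$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1. First let $B$ be a category with final object $t$, and let $X$ be a diagram of shape $\Delta/B$ in a left derivator, which inverts $w$. Appending $t$ to a simplex gives an endofunctor $c$ of $\Delta/B$. There are natural transformations $\eta: \id \Rightarrow c$ and $\theta: \mathrm{const}_t \Rightarrow c$, and $\theta$ lies in $w$. Put
\[ r := X(\theta)^{-1}X(\eta): X \to p^*X_t. \]
We have $r_t = \id$, because $\eta_t$ and $\theta_t$ are sections of the same morphism in $w$. By naturality, every $\varphi: X \to p^*Y$ equals $p^*(\varphi_t) \circ r$. Thus $X_t$ is the homotopy colimit of $X$.

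Next let $K=A$ be a category. The comma category of $\lambda_A$ over $a$ is $\Delta/(A/a)$. By (FDer4 left) and the above, for $X$ inverting $w$ the unit $X \to \lambda_A^*\lambda_{A,!}X$ is invertible at 0-simplices, hence everywhere. As $\lambda_A^*$ is conservative, the counit is invertible too. This proves the claim for categories.

In general put $C := \Delta/K$. For $Y \in \DD_C^w$ and $x: A \to K$ there is an essentially unique $X_x$ with $\lambda_A^*X_x \cong (\Delta/x)^*Y$, and these form a compatible family. Since $\lambda_K \circ (\Delta/x) = x \circ \lambda_A$, every family is recovered in this way from its value at $\lambda_K$. Conversely, there is a natural transformation $\Delta/\lambda_K \Rightarrow \lambda_C$ of functors $\Delta/C \to C$ over $K$, with components in $w$. At a chain of simplices, it maps the simplex spanned by their last vertices to the last member of the chain. Hence $\lambda_C^*X_{\lambda_K} \cong \lambda_C^*Y$, and so $X_{\lambda_K} \cong Y$.

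2. The functor $A \mapsto A \times_J I$, from categories over $K$ to categories over $K \times_J I$, is a right adjoint and hence cofinal. This gives the formula. The left Kan extensions along the opfibrations $A \times_J I \to A$ commute with restriction in $A$. They therefore define a left adjoint on the limits, with the stated compatibility.
\end{proof}

\begin{LEMMA}\label{GEXACT}
$G$ maps coproducts, push-outs along monomorphisms, and unions of increasing sequences to weak limits.
\end{LEMMA}
\begin{proof}
In each case, every morphism in the category of simplices of the colimit comes from one of the terms. By Lemma~\ref{SIMPLICES} it thus suffices to treat $\DD(\Delta/-)$. For coproducts use (Der1), and for unions Lemma~\ref{GLUE}, 2.

Let $K = K_1 \amalg_{K_0} K_2$ with $K_0 \subset K_2$, and let $C, C_k$ be the categories of simplices. The sieves $C_0 \subset C_2$ and $C_1 \subset C$ have the same complement, and $C_0/c = C_1/c$ for $c$ in this complement. By (FDer4 left) we get $\Gl(C,C_1) \cong \DD(C_1) \times_{\DD(C_0)} \Gl(C_2,C_0)$. In
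\[ \DD(C) \to \DD(C_1) \times_{\DD(C_0)} \DD(C_2) \to \Gl(C,C_1) \]
the second functor and the composition are therefore smothering, by Lemma~\ref{GLUE}, 1. So the first functor is bijective on isomorphism classes.
\end{proof}

\begin{PAR}\label{SKELETA}
We note two consequences. First, consider a morphism between two contravariant functors, from simplicial sets over a fixed base to strong pre-derivators, which both have the property of Lemma~\ref{GEXACT}. If it is an equivalence on all simplices, it is an equivalence. This follows from \ref{WEAKLIMIT} by induction over the skeleta.

Second, apply Lemma~\ref{GLUE}, 1.\ to $\Delta_{n-1} \subset \Delta_n$. It shows that $\DD(\Delta_n)$ maps by a smothering functor to the category of data
\begin{equation}\label{EQSIMPLEX}
X' \in \DD(\Delta_{n-1}), \qquad f_\bullet X'_{n-1} \to X_n,
\end{equation}
where $f$ is the last arrow of the base diagram.
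\end{PAR}

\begin{COR}\label{FIBERWISE}
A morphism of strong left fibered derivators over $\cA$ which is an equivalence on the fibers over objects of $\cA$ is an equivalence.
\end{COR}
\begin{proof}
For diagrams of shape $\Delta_n$ use (\ref{EQSIMPLEX}), Lemma~\ref{WHITEHEAD} and induction on $n$. Then apply the first part of \ref{SKELETA}.
\end{proof}

\begin{LEMMA}\label{INVARIANCE}
$G$ maps categorical equivalences over $\cA$ to equivalences.
\end{LEMMA}
\begin{proof}
Let $\mathcal{N}$ be the class of monomorphisms $K \to K'$ which $G$ inverts for every map $K' \to \cA$. By \ref{WEAKLIMIT} and Lemma~\ref{GEXACT}, it is closed under coproducts, cobase change and countable composition. If $f$ and $gf$ are in $\mathcal{N}$ and $g$ is a monomorphism, then $g \in \mathcal{N}$. The inclusion
\[ s_n: \Delta_{\{0,\dots,n-1\}} \cup \Delta_{\{n-1,n\}} \to \Delta_n \]
is in $\mathcal{N}$, because on both sides $G$ has the same isomorphism classes as (\ref{EQSIMPLEX}).

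We pass to horns as in \cite{JT}. For $\emptyset \neq T \subset \{1,\dots,n-1\}$ let $\Lambda_T$ be the union of the faces $\partial_k\Delta_n$ with $k \notin T$. We show that $\Lambda_T \to \Delta_n$ is in $\mathcal{N}$, by induction on $n$ and descending induction on $T$. For maximal $T$, the inclusion of the source of $s_n$ into $\Lambda_T$ is a cobase change of $s_{n-1}$. If $0<t<n$ and $t \notin T$, then $\Lambda_{T \cup \{t\}} \to \Lambda_T$ is a cobase change of the inclusion of $\Lambda_T$, formed in $\partial_t\Delta_n$, into $\partial_t\Delta_n$. In both cases cancellation gives the claim. Thus $\mathcal{N}$ contains the inner horns, and hence the fibrant replacements given by the small object argument. Maps to $\cA$ extend along these replacements. So it remains to treat an equivalence $f$ of $\infty$-categories.

Let $E$ be the free isomorphism. The two inclusions $K \to K \times E$ are in $\mathcal{N}$. Indeed, they are equivalences of categories for $K=\Delta_n$, and \ref{SKELETA} applies. Hence $G$ inverts every endomorphism which is $E$-homotopic to the identity, for every map from its target to $\cA$. If $g$ is a homotopy inverse of $f$, apply this to $fg$ and $gf$ and use two-out-of-six.
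\end{proof}

\begin{DEF}
Let $\cC$ be a small $(\infty,2)$-category. A functor of $(\infty,2)$-categories $H: \cW(\cC)^{1-\op} \to \mathcal{CAT}$ is {\bf half-exact} if the pre-derivators $\uH(V) := H(V \times -)$ are strong, and $\uH$ maps coproducts, push-outs and sequential colimits to weak limits.
\end{DEF}

\begin{PAR}\label{DEFH}
A weight $V$ on $\cA$ defines $\mathbb{V} \in \Pre(\cA)$, where $\mathbb{V}(A)_S$ is the homotopy category of $\Hom(W_S,V)$. We put
\[ H(V) := \Hom_{\Pre(\cA)}(\mathbb{V},\DD). \]
The Yoneda lemma gives $H(W_S) \cong \DD(I)_S$, naturally on $\Diag(\cA)$. Let $\int V \to \cA$ be the coCartesian fibration classified by $V$.
\end{PAR}

\begin{PROP}\label{HALFEXACT}
$\uH(V)$ is equivalent to the full sub-pre-derivator of $G(\int V)$ of those $X$ such that $X_e$ is a coCartesian arrow for each coCartesian edge $e$. The functor $H$ is half-exact.
\end{PROP}
\begin{proof}
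Write $S: K = \int V \to \cA$. The objects of $\mathbb{V}(A)$ are the maps $x: A \to K$. A morphism $\varphi: \mathbb{V} \to \DD$ thus gives a family $X_x := \varphi(x)$, and this has the stated property.

Conversely, let such a family be given. The opfibration $\mathbb{V}(A)$ is the fiber-wise homotopy category of $\Fun(A,K) \to \Fun(A,\cA)$, and $\DD(A)$ has 1-categorical fibers. A functor $\mathbb{V}(A) \to \DD(A)$ over the base is therefore given by its values on the vertices and edges of $\Fun(A,K)$, subject to the relations given by degenerate edges and 2-simplices. Map a vertex $x$ to $X_x$, and an edge $e: x \to x'$ to the underlying morphism $(Se)_\bullet X_x \to X_{x'}$ of $X_e \in \DD(A \times \Delta_1)$. The relations follow from the compatibility of the family and from its members over $A \times \Delta_2$. By (Der2), this functor preserves coCartesian arrows.

These functors commute with restriction in $A$, through the structure isomorphisms of the family. They respect a natural transformation $\mu: A' \times \Delta_1 \to A$, since $\mathbb{V}(\mu)(x)$ is the edge $x\mu$ and $X_{x\mu} \cong \mu^*X_x$. We get a morphism $\mathbb{V} \to \DD$, functorially in the family. The two constructions are inverse because every morphism in $\mathbb{V}(A)$ underlies an object of $\mathbb{V}(A \times \Delta_1)$. The statement for $\uH$ follows from $\int(V \times I) = K \times I$ and Lemma~\ref{SIMPLICES}, 2.

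The functor $V \mapsto \int V$ is a weighted colimit \cite{GHN}, so it preserves colimits. Represent a colimit cone of one of the three kinds by a strictly commutative cone of coCartesian fibrations, with monomorphisms in the diagram. The strict colimit maps to the vertex by a categorical equivalence. By Lemmas~\ref{GEXACT} and~\ref{INVARIANCE}, $G$ maps the cone to a weak limit. Up to equivalence, every object of the colimit comes from a term of the diagram, and hence so does every coCartesian edge. Thus the sub-pre-derivators form a weak limit too. They are strong, being defined by a point-wise condition.
\end{proof}

\section{Construction --- Part I}

\begin{MAIN}\label{MAIN1}
Let $\cA$ be a small (symmetric monoidal) $\infty$-category and $u: \cA \to \cB$ a (symmetric monoidal) localization. For a strong left fibered (symmetric multi-)derivator $\DD \to \mathbb{A}$ the following are equivalent:
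\begin{enumerate}
\item $\DD$ is the restriction of a lax left fibered (symmetric multi-)derivator $\EE \to \BB^{\lax}$.
\item $|\DD|$ extends to a (lax symmetric monoidal) functor $D: \cB \to \PDer$ which maps all 1-morphisms to cocontinuous morphisms.
\end{enumerate}
In this case there is a strong $\EE$, unique up to equivalence. More precisely, for every strong $\EE$ and every $\FF \in \Pre(\cB)$ the functor
\begin{equation}\label{EQUNIV}
\Hom_{\Pre(\cB)}(\FF,\EE) \to \Hom_{\Pre(\cA)}(u^*\FF,\DD)
\end{equation}
is fully faithful. Its essential image consists of those $\varphi$ for which the natural transformation $\varphi(\cdot): \FF(\cdot)_{ua} \to \DD(\cdot)_a$ extends to $\cB$.
\end{MAIN}

\begin{MAIN}\label{MAIN2}
Assume in addition that $\DD$ is right fibered, and let $\EE$ be the strong extension. Then $\EE|_{\BB} \to \BB$ is a left and right fibered (symmetric multi-)derivator if and only if $f_\bullet: \EE(\cdot)_b \to \EE(\cdot)_{b'}$ has a right adjoint for each 1-morphism $f: b \to b'$ of $\cB$.
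\end{MAIN}

By the universal property of $u$, every 1-morphism of $\cB$ is a composition of morphisms of $\cA$ and adjoined adjoints. The conditions on 1-morphisms in both theorems therefore need to be checked only for the adjoined {\em right} adjoints.

\begin{PAR}\label{COMPATIBLE}
In this paragraph and the next proposition, $\cA$ may be any small $(\infty,2)$-category. Let $H$ be half-exact on $\cW(\cA)$, and assume that $\uH \circ y: \cA \to \PDer$ extends to a functor $D$ on $\cB$. For a weight $W$ on $\cB$, an object $X \in H(u^*W)$ defines a natural transformation of functors $\cA \to \mathrm{CAT}_\infty$,
\[ \overline{X}: W(ua) = \Hom(y(a),u^*W) \to D(ua)(\cdot), \qquad x \mapsto x^*X. \]
We call $X$ {\bf compatible} if $\overline{X}$ extends to $\cB$. The compatible objects form full subcategories $H_{\cB}(W) \subset H(u^*W)$, functorially in $W$.

Compatibility is {\em local}: if maps $W_k \to W$ are jointly essentially surjective at each object of $\cB$, then $X$ is compatible if and only if its restrictions to the $W_k$ are. Indeed, suppose that $\overline{X}$ extends to $\cB_n$. The further extension to $\cB_{n+1}$ requires at most that certain exchange morphisms be invertible at each object of $W$. This can be tested on the $W_k$, since the maps $W_k \to W$ commute with the adjoints.

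As $u^*$ preserves colimits and products with categories, locality implies that $H_{\cB}$ is half-exact.
\end{PAR}

\begin{PROP}\label{KEY}
For every weight $V$ on $\cA$, restriction along the unit $V \to u^*u_!V$ is an equivalence $H_{\cB}(u_!V) \to H(V)$.
\end{PROP}
\begin{proof}
{\em Step 1: $u$ is elementary of type (a).} We describe the constructions for $f: c \to d$ in $L$. For $f \in R$ reverse the morphisms $\eta$ and $g$ below.

An {\bf $f$-triple} in a weight $V$ consists of $x \in V(d)$, $z \in V(c)$ and $\eta: x \to fz$. It is {\bf universal} if $\Map(z,z') \to \Map(x,fz')$ is an equivalence for all $z'$. A {\bf marked weight} is a weight together with a set of equivalence classes of $f$-triples for each $f \in L \amalg R$. Let $\cW^+$ be the $\infty$-category of marked weights and maps preserving the marked triples. Put
\begin{align*}
Q &:= (y(d) \times \Delta_1) \amalg_{y(d)} y(c), \\
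Q' &:= (y(d) \times \{\cdot \leftarrow \cdot \to \cdot\}) \amalg_{y(d) \amalg y(d)} (y(c) \amalg y(c)), \\
Q'' &:= (y(d) \times \Delta_1) \amalg_{y(d)} (y(c) \times \Delta_1).
\end{align*}
These corepresent, respectively, a triple, two triples with the same $x$, and a triple together with a morphism $g: z \to z'$.

The comma $\infty$-category of weights $V$ with maps of spaces $M_f \to \Map(Q,V)$, one for each $f$, is presentable. It contains $\cW^+$ as the accessible localization on which these maps are monomorphisms. Thus $\cW^+$ is presentable. Its colimits are those of the underlying weights, marked by the images of the marked triples.

Mark the first triple in $Q$, $Q'$ and $Q''$, and nothing in $y(d)$. Let $\Sigma$ consist of the morphisms
\[ \sigma_f: y(d) \to Q, \qquad \tau_f: Q' \to Q''. \]
Here $\sigma_f$ picks $x$, and $\tau_f$ picks the triples $(x,z,\eta)$ and $(x,z',f(g)\eta)$. A marked weight is $\tau_f$-local if and only if its marked $f$-triples are universal. The space of universal triples on a given $x$ is empty or contractible. Hence the $\Sigma$-local objects are the weights having the required adjoints, marked by all universal triples. A map between them preserves the marking if and only if it commutes with the adjoints. By Definition~\ref{DEFLOC}, the local objects thus form the underlying $\infty$-category of $\cW(\cB)$. Consequently, the reflection of the unmarked weight $V$ is $V \to u^*u_!V$. By \cite[Proposition~5.5.4.15]{HTT}, this morphism lies in the smallest class which contains $\Sigma$ and is closed under two-out-of-three, cobase change, and colimits in the arrow category.

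For a marked weight $V$, let $\uH^+(V)(I) \subset \uH(V)(I)$ consist of those $X$ such that each $\overline{X_i}$ maps marked triples to universal ones. This equals $\uH(V)$ if nothing is marked, and it equals $\uH_{\cB}(W)$ for the local object $u^*W$. The pre-derivators $\uH^+(V)$ are strong. By the description of colimits, $\uH^+$ maps coproducts and push-outs to weak limits. By \ref{WEAKLIMIT}, the morphisms inverted by $\uH^+$ are therefore closed under coproducts and push-outs in the arrow category. So they are closed under all colimits \cite[Section~4.4.2]{HTT} and under cobase change. It remains to show that $\uH^+$ inverts $\Sigma$.

By half-exactness and strongness, $\uH(Q)(I)$ has the same isomorphism classes as the category of $f$-triples $(x,z,\eta)$ with $x \in D(d)(I)$ and $z \in D(c)(I)$. The analogous statements hold for $Q'$ and $Q''$. Let $\ell$ be the left adjoint of $D(f)$ in $\PDer$. A triple is universal if and only if $\ell x \to z$ is invertible, and by (Der2) this holds if and only if it is point-wise universal. So $\sigma_f$ is bijective on isomorphism classes, since universal triples exist and are unique. Also $\tau_f$ is bijective on isomorphism classes, since $g \mapsto f(g)\eta$ is bijective for a universal triple. We conclude by Lemma~\ref{WHITEHEAD}.

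{\em Step 2: $u$ is elementary of type (b).} We argue in the same way, without markings. A 2-morphism $\theta$ between 1-morphisms $c \to d$ gives a map $y(d) \times \Delta_1 \to y(c)$. A weight inverts $\theta$ if and only if it is local for
\[ \sigma_\theta: y(c) \to y(c) \amalg_{y(d) \times \Delta_1} y(d). \]
The functor $D(d)(I) \to D(d)(I \times \Delta_1)$ is fully faithful, and by (Der2) its essential image consists of the objects with invertible underlying morphism. Since $D(\theta)$ is invertible, $\uH(\sigma_\theta)$ is bijective on isomorphism classes, hence an equivalence.

{\em Step 3: the general case.} Write $u_n: \cA \to \cB_n$ and $H_n := H_{\cB_n}$. If the claim holds for $u_n$, then $\uH_n \circ y$ extends $\uH \circ y$, so it is the restriction of $D$. Thus $H_{n+1}$ arises from $H_n$ by the construction of \ref{COMPATIBLE} for $\cB_n \to \cB_{n+1}$. By Steps 1 and 2 the claim holds for all $u_n$.

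For an infinite sequence we have $u^*u_!V = \operatorname{colim}_n u_n^*u_{n,!}V$. Indeed, this holds for $V=y(a)$, and both sides preserve colimits and products with categories. By locality, an object of $H(u^*u_!V)$ is compatible if and only if its restriction lies in $H_n(u_{n,!}V)$ for each $n$. So $\uH_{\cB}(u_!V)$ is a weak limit of a tower of equivalences, and \ref{WEAKLIMIT} applies.
\end{proof}

\begin{DEF}\label{DEFE}
Let $\DD$ satisfy condition 2.\ of Theorem~\ref{MAIN1}, and let $H$ be as in \ref{DEFH}. We define $\EE \in \Pre(\cB)$ by
\[ \boxed{\ \EE(I)_S := H_{\cB}(W_S).\ } \]
\end{DEF}

\begin{proof}[Proof of Theorem~\ref{MAIN1}]
If 1.\ holds, then $|\EE|$ is an extension as in 2. Conversely assume 2., and let $\EE$ be as in Definition~\ref{DEFE}. Proposition~\ref{KEY} and $u_!W_S = W_{uS}$ give $u^*\EE \cong \DD$. In particular $|\EE| \cong D$. The fibers $\EE_{I,S} = \uH_{\cB}(W_S)$ are strong.

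{\em The axioms.} For $S: J \to \cB$ put $K := \int u^*W_S$. It maps to $J$, with fibers $K_j = \int u^*y(S_j)$. By Proposition~\ref{HALFEXACT} and locality, $\EE_{J,S}$ is the full sub-pre-derivator of $G(K)$ of the objects whose restriction to each $K_j$ lies in $\EE_{S_j} \subset G(K_j)$. Together with Lemma~\ref{SIMPLICES}, 1., this gives (Der1) and (Der2).

The value of $X \in \EE_{S_j}$ at a vertex $c: S_j \to ua$ of $K_j$ is $c_\bullet X$. Each $c_\bullet = D(c)$ is a cocontinuous morphism of left derivators. Hence the inclusion $\EE_{S_j} \subset G(K_j)$ is cocontinuous, and its image is closed under homotopy colimits.

Let $\alpha: I \to J$ be an opfibration. Then $\int u^*W_{\alpha^*S} = K \times_J I$. The left adjoint $\alpha_!$ of Lemma~\ref{SIMPLICES}, 2.\ is given on $K_j$ by the homotopy colimit over the fiber $I_j$ in $G(K_j)$. It therefore maps $\EE(I)_{\alpha^*S}$ to $\EE(J)_S$, and is computed fiber-wise. By \ref{PRE}, $\EE$ is a lax left fibered derivator.

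{\em The universal property.} The functor $(I,S) \mapsto H(u^*W_S)$ is the right Kan extension $u_*\DD$ of $\DD$ along $\Diag(\cA) \to \Diag(\cB)$. This follows from the definition of $H$ and the adjunction $u_! \dashv u^*$. So morphisms $\varphi: u^*\FF \to \DD$ correspond to morphisms $\widetilde{\varphi}: \FF \to u_*\DD$. As $\EE \subset u_*\DD$ is full, (\ref{EQUNIV}) is fully faithful.

For $Z \in \FF(I)_S$, the transformation attached to $\widetilde{\varphi}(Z)$ in \ref{COMPATIBLE} is
\[ W_S(ua) \longrightarrow \FF(\cdot)_{ua} \overset{\varphi(\cdot)}{\longrightarrow} \DD(\cdot)_a, \]
and the first map is defined on all of $\cB$. Thus $\widetilde{\varphi}$ has values in $\EE$ if $\varphi(\cdot)$ extends. Conversely, if it has values in $\EE$, then $\widetilde{\varphi}(\cdot)$ is an extension.

{\em Uniqueness.} Let $\FF$ be a strong lax left fibered derivator and $\varphi: u^*\FF \to \DD$ an equivalence. Equivalences commute with adjoints, so we obtain $\widetilde{\varphi}: \FF \to \EE$. As $u$ is essentially surjective, this is an equivalence on the fibers over objects. By Corollary~\ref{FIBERWISE}, applied to the underlying $\infty$-category of $\cB$, it is an equivalence. In particular, {\em every} strong lax left fibered derivator over $\cB$ has the universal property.

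{\em The monoidal structure.} By Lemma~\ref{PRODUCT}, $\cA^n \to \cB^n$ is a localization. The pull-back of $\EE$ along $\otimes: \cB^n \to \cB$ is a strong lax left fibered derivator, so it has the universal property. By condition 2., the underlying transformation of the product $\boxtimes$ of $\DD$ extends to $\cB^2$. Hence $\boxtimes$ extends uniquely to $\EE$. By full faithfulness the constraints of \ref{MONOIDAL} extend uniquely and satisfy their equations. For the same reason, the equivalence between two strong extensions is monoidal. The unit and the cocontinuity of $\boxtimes$ concern only fibers over objects, which are those of $\DD$.
\end{proof}

\section{Construction --- Part II}

The right adjoints are obtained from a relative form of Brown's argument \cite{Bro}, which needs no generators. Compare also the adjoint functor theorems of \cite{NRS}.

\begin{LEMMA}\label{ADJOINT}
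Let $\EE$ be a strong left fibered derivator and $F: \EE_{I,S} \to \PP$ a cocontinuous morphism to a strong left derivator. Assume that $F \circ i_!: \EE(\cdot)_{S_i} \to \PP(\cdot)$ has a right adjoint for each $i \in I$. Then $F: \EE(I)_S \to \PP(\cdot)$ has a right adjoint.
\end{LEMMA}
\begin{proof}
Fix $Z \in \PP(\cdot)$. We must find a final object among the pairs $(X, x: FX \to Z)$. These pairs have coproducts. Moreover, for a diagram of pairs of free shape, the homotopy colimit of the objects $X$ underlies a cocone of pairs, since $F$ maps it to a weak colimit.

Let $\iota: \mathrm{Ob}(I) \to I$ be the inclusion. By assumption and (Der1), the functor $\Hom(F\iota_!-,Z)$ is represented by some $A$, with universal element $a: F\iota_!A \to Z$. Each pair thus has a natural morphism $\chi: \iota^*X \to A$. Call the pair {\bf complete} if $\chi$ is invertible. By (Der2), every morphism between complete pairs is invertible.

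We claim that every pair $X_0$ maps to a complete one. Let $X_{n+1}$ be a homotopy push-out of the span of pairs
\[ X_n \longleftarrow \iota_!\iota^*X_n \overset{\iota_!\chi_n}{\longrightarrow} (\iota_!A,a), \]
and let $X_\infty$ be a homotopy colimit of the $X_n$. We obtain morphisms $s_n: A \to \iota^*X_{n+1}$ such that $\chi_{n+1}s_n = \id$, and $s_n\chi_n$ is the transition morphism. Lift the sequence
\[ \iota^*X_0 \to A \to \iota^*X_1 \to A \to \cdots \]
to a coherent one. By cofinality its homotopy colimit is both $\iota^*X_\infty$ and $A$. Thus $A \to \iota^*X_1 \to \iota^*X_\infty$ is invertible. Its composition with $\chi_\infty$ is the identity, which proves the claim.

Let $Y$ be a complete pair; one exists by the claim for the initial pair. For any pair $X$, map $X \amalg Y$ to a complete pair $Y'$. Then $Y \to Y'$ is invertible, so there is a morphism $X \to Y$. Given two such morphisms, map their homotopy coequalizer to a complete pair $Y'$. They are then coequalized by the isomorphism $Y \to Y'$, and hence equal.
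\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
The condition is necessary by (FDer0 right). For the converse, by \cite[Definition~4.1 and Corollary~4.16]{H1}, we need right adjoints in each slot of the functors $\beta_!\xi_\bullet(\alpha_1^*- \boxtimes \cdots \boxtimes \alpha_n^*-)$. It suffices to treat $\xi_\bullet$, $\alpha^*$ and $X \boxtimes -$. These are cocontinuous morphisms between fibers, and we verify the hypothesis of Lemma~\ref{ADJOINT}.

1. Let $\xi: S \to T$ be a morphism in $\BB(I)$. We have $(i_!Y)_{i'} = \coprod_{g: i \to i'} S(g)_\bullet Y$. Since the naturality 2-morphisms of $\xi$ are invertible, the exchange morphism $i_!(\xi_i)_\bullet \to \xi_\bullet i_!$ is invertible. Its source has a right adjoint by assumption. So $\xi_\bullet$ has a right adjoint $\xi^\bullet$.

2. Let $\alpha: I \to J$ and $j \in J$. Let $\pi: j \times_{/J} I \to I$ be the projection, and $\mu: p^*S_j \to \pi^*\alpha^*S$ the canonical morphism. By base change,
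\begin{equation}\label{EQCOMMA}
\alpha^*j_! \cong \pi_!\mu_\bullet p^*.
\end{equation}
This has the right adjoint $p_*\mu^\bullet\pi^*$, by 1.\ and because $\EE_{S_j}$, being a fiber of $\DD$, is a right derivator.

3. Let $X \in \EE(I)_S$. By (\ref{EQCOMMA}) for $\alpha = \id$ and by (FDer5 left),
\[ X \boxtimes i_!Y \cong \pi_!(\id \otimes \mu)_\bullet(\pi^*X \boxtimes p^*Y). \]
After renaming, it thus suffices to find a right adjoint of
\[ \EE(\cdot)_b \to \EE(I)_{S \otimes b}, \qquad Y \mapsto X \boxtimes p^*Y, \qquad b = ua. \]
Put $K := \int u^*W_S$. The map $\lambda_K$ defines a 1-morphism $\rho: (\Delta/K,uS') \to (I,S)$ in $\Diag(\cB)$, where $S'$ is the projection $\Delta/K \to \cA$. For every strong lax left fibered derivator $\FF$ over $\cB$, the functor $\FF(\rho)$ is fully faithful. Indeed, by uniqueness it is the inclusion $H_{\cB}(W_S) \subset G(K)(\cdot) \subset u^*\FF(\Delta/K)_{S'}$ formed for $u^*\FF$. Apply this to $\FF = (- \otimes b)^*\EE$. We get
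\[ \Hom(X \boxtimes p^*Y, Z) \cong \Hom_{\DD(\Delta/K)_{S' \otimes a}}\bigl(\EE(\rho)X \boxtimes p^*Y,\ \FF(\rho)Z\bigr). \]
The right hand side is representable in $Y$, since $\DD$ is a right fibered multiderivator.
\end{proof}

\section{Derivator six-functor-formalisms}\label{SECAPPL}

\begin{PAR}\label{SPAN}
Let $\cS$ be a small $\infty$-category with finite products. Let $\cS_0, \cS_1 \subset \cS_!$ be wide subcategories stable under pull-back. We call the morphisms of $\cS_0$ {\bf proper} and those of $\cS_1$ {\bf etale}. Assume:
\begin{enumerate}
\item For $k=0,1$, if $g$ and $gf$ are in $\cS_k$, then so is $f$.
\item Each morphism of $\cS_!$ is of the form $qj$, with $q$ proper and $j$ etale.
\item Each proper and etale morphism is $n$-truncated for some $n$.
\end{enumerate}
Let $\cB$ be the symmetric monoidal $(\infty,2)$-category of correspondences with right leg in $\cS_!$, whose 2-morphisms are correspondences with proper left leg and etale right leg. Write $\cS^{\cor}$ for its underlying $\infty$-category.

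By \cite[Theorem~A]{CLL}, functors on $\cB$ are the functors on $\cS^{\op}$ for which adjoints $j_! \dashv j^*$ and $q^* \dashv q_*$ exist and satisfy base change, and for which $j_!q'_* \to q_*j'_!$ is invertible for each Cartesian square formed by $j$ and $q$. The natural transformations are those commuting with $j_!$ and $q_*$. Thus $\cS^{\op} \to \cB$ is a localization, in three steps. By \cite[Theorem~B]{CLL}, a lax symmetric monoidal structure extends if and only if $j_!$ and $q_*$ also satisfy the projection formula.
\end{PAR}

\begin{COR}\label{CORSPAN}
In the situation of \ref{SPAN}, a strong left and right fibered symmetric multiderivator $\DD \to \SSS^{\op}$ extends to a lax left fibered symmetric multiderivator over $\BB^{\lax}$ if and only if the following holds, for all etale $j$ and proper $q$:
\begin{enumerate}
\item The morphism of derivators $j^*$ has a left adjoint $j_!$, and $q_*$ commutes with homotopy colimits.
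\item In $\DD(\cdot)$, the functors $j_!$ and $q_*$ satisfy base change and the projection formula, and the morphisms $j_!q'_* \to q_*j'_!$ are invertible.
\end{enumerate}
There is then a unique strong extension, and $(qj)_! = q_*j_!$. Its restriction to $\SSS^{\cor}$ is a derivator six-functor-formalism if and only if each $q_*: \DD(\cdot)_S \to \DD(\cdot)_T$ has a right adjoint.
\end{COR}
\begin{proof}
By (Der2), a 2-morphism between morphisms of derivators is invertible if it is so on the underlying categories. Now apply \ref{SPAN} and Theorems~\ref{MAIN1} and~\ref{MAIN2}.
\end{proof}

If $\cS$ is an ordinary category, all morphisms are proper, and only isomorphisms are etale, then $\cB = (\cS^{\cor,G})^{2-\op}$. In this case 1.\ and 2.\ are the two conditions of \cite[Main Theorem~6.2]{H1}.

\begin{PAR}
Now let $\cS$ be any small $\infty$-category and $\cS_0$ any set of morphisms. Let $\mathcal{Q}$ be any set, possibly empty, of commutative squares with two chosen parallel sides in $\cS_0$. Let $\cS^{\op} \to \cS^{\mathrm{zz}}$ be the localization which adjoins right adjoints $q_*$ for $q \in \cS_0$, and inverts the base change morphisms of the squares in $\mathcal{Q}$. Theorems~\ref{MAIN1} and~\ref{MAIN2} give at once:
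\end{PAR}

\begin{COR}\label{CORZIG}
A strong left and right fibered derivator $\DD \to \SSS^{\op}$ extends to a lax left fibered derivator over $\SSS^{\mathrm{zz},\lax}$ if and only if the $q_*$ commute with homotopy colimits and base change holds in $\DD(\cdot)$ for the squares in $\mathcal{Q}$. There is then a unique strong extension. It is right fibered over $\SSS^{\mathrm{zz}}$ if and only if the $q_*$ have right adjoints on the underlying categories.
\end{COR}

\begin{REM}
Suppose that $\cS$ has finite products, that $\cS_0$ and $\mathcal{Q}$ are stable under products with objects, and that $\mathcal{Q}$ contains the squares $q \times g$ for all morphisms $g$. Then the product extends to $\cS^{\mathrm{zz}} \times \cS^{\mathrm{zz}}$, by the proof of Lemma~\ref{PRODUCT}. The exchange morphisms between two adjoined right adjoints cause no condition, being adjoint to isomorphisms. Since localizations are epimorphisms, the symmetric monoidal structure descends. Corollary~\ref{CORZIG} then holds for symmetric multiderivators, with the further condition that $q_*X \boxtimes Y \to (q \times \id)_*(X \boxtimes Y)$ be invertible.
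\end{REM}

\begin{REM}\label{NOMODEL}
The theorems cannot be reduced to their $\infty$-categorical analogues by choosing a model. If $\DD$ has stable fibers and satisfies their hypotheses, then so do its $\mathbb{Z}/2$-graded objects, with the Koszul sign in the symmetry. Suppose that some fiber of $\DD$ is the derivator of spectra. Then the graded fiber is not induced by any stably symmetric monoidal $\infty$-category, by the following standard obstruction.

The Picard spectrum of a model would have $\pi_1 = \{\pm 1\}$ and $\pi_2 = \mathbb{Z}/2$. The Hopf map $\eta$ is non-zero on the unit, since the cone of $2$ is not killed by $2$. So $\eta \cdot (-1) \neq 0$ in $\pi_2$, as for the sphere. The odd sphere $L$ has $2L = 0$ and $\eta \cdot L = -1$, whence $\eta^2 L \neq 0$. But $\eta^2 L \in \langle 2,\eta,2 \rangle L \subset 2\pi_2 = 0$.
\end{REM}

\section{Necessity of strongness}

The following example uses derivators of incoherent diagrams, similar to those of \cite{Lag}, and Verdier's observation that cones are not functorial. Let $\cS = \{ j: U \to T \}$. Let $\cB$ be as in \ref{SPAN}, with all morphisms etale and only identities proper.

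\begin{PROP}\label{COUNTER}
There is a left and right fibered derivator $\DD \to \SSS^{\op}$ which satisfies condition 2.\ of Theorem~\ref{MAIN1}, but is not the restriction of any object of $\Pre(\cB)$.
\end{PROP}
\begin{proof}
Let $\PP$ be the derivator of complexes of Abelian groups. A diagram $S: I \to \cS^{\op}$ decomposes $I$ into the sieve $\iota: I_T \to I$ and the cosieve $I_U$. Let
\[ \DD(I)_S \subset \Fun(\Delta_1,\PP(I)) \]
be the full subcategory of the $X_0 \to X_1$ with $X_1|_{I_U} = 0$. The pull-back along a morphism $S' \to S$ is the inclusion. The push-forward is the reflection $r_S: X \mapsto (X_0 \to \iota_*\iota^*X_1)$. It commutes with restriction, since $\iota_*$ is extension by zero.

Right Kan extensions are computed level-wise in $\PP$, and they preserve the vanishing condition because $I_U$ is a cosieve. Left Kan extensions are the level-wise ones followed by $r_S$. Axiom (FDer4 left) follows from the one for $\PP$, except for $X_1$ at objects over $U$, where both sides vanish. The remaining axioms are inherited from $\PP$.

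The fibers are $\DD_T = \Fun(\Delta_1,\PP(-))$ and $\DD_U = \PP$, with $j^*X = X_0$. This has the left adjoint $j_!Y = (\id: Y \to Y)$ in $\PDer$. Both are cocontinuous, and the unit is invertible, which is the only non-trivial instance of base change. So condition 2.\ holds.

Suppose that $\DD$ extends. The counit $j_!j^* \Rightarrow \id$ defines a lax endomorphism $\xi$ of the constant diagram $\Delta_1 \to \cB$ with value $T$. Then $\xi_\bullet p^*X \in \DD_T(\Delta_1)$ is a functorial coherent lift of the counit $j_!j^*X \to X$. The level $1$ component of this counit is the arrow $X_0 \to X_1$ itself. We obtain a cone {\em functor} $c: \Fun(\Delta_1,D(\mathbb{Z})) \to D(\mathbb{Z})$, with a natural morphism $X_1 \to c(X)$. The projection and the Bockstein give morphisms
\[ (\mathbb{Z} \overset{2}{\to} \mathbb{Z}) \longrightarrow (0 \to \mathbb{Z}/2) \longrightarrow (0 \to \mathbb{Z}[1]) \]
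whose composition factors through the zero object. But $c$ maps the first to an isomorphism and the second to the Bockstein, which is non-zero. This is a contradiction.
\end{proof}

\appendix
\section{Strongness for one arrow}\label{APP}

For left and right derivators our notion of strongness agrees with the usual one.

\begin{PROP}
Let $\PP$ be a left and right derivator such that $\PP(I \times \Delta_1) \to \Fun(\Delta_1,\PP(I))$ is full and essentially surjective for all $I$. Then $\PP$ is strong.
\end{PROP}
\begin{proof}
Let $\Gamma$ be free on a graph. After shifting $\PP$ we may take $I = \cdot$. Let $Z$ be the category whose objects are the edges and the vertices of the graph, with arrows $e \to s(e)$ and $e \to t(e)$ from each edge to its source and target. Let $i_0$ and $i_1$ be the inclusions of the edges and of the vertices. Let $\gamma: Z \to Z \times \Delta_1$ be the graph of the functor sending edges to $0$ and vertices to $1$.

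We first treat the shape $Z$. A functor $Z \to \PP(\cdot)$ is the same as two families $X_0, X_1$ with a morphism $i_{0,!}X_0 \to i_{1,*}X_1$. Lifting this morphism to $\PP(Z \times \Delta_1)$ and applying $\gamma^*$ gives a coherent lift. For $X,Y \in \PP(Z)$ we have $\Hom(X,Y) = \Hom(\gamma_!X,\gamma_*Y)$. The underlying arrows of $\gamma_!X$ and $\gamma_*Y$ are $i_{0,!}X_0 \to X$ and $Y \to i_{1,*}Y_1$. Morphisms between these arrows are the morphisms $\dia X \to \dia Y$. So $\dia$ is smothering for $Z$.

Let $q: Z \to \Gamma$ map $e \to s(e)$ to an identity and $e \to t(e)$ to $e$. Given $X: \Gamma \to \PP(\cdot)$, lift $Xq$ to $X' \in \PP(Z)$. For a vertex $v$, the comma category $q/v$ is an oriented tree with root $(v,\id)$. The arrows pointing away from the root are inverted by $X'$. Let $T_n$ be the ball of radius $n$. For even $n$ the inclusion $T_n \subset T_{n+1}$ is a right adjoint. For odd $n$ the diagram $X'|_{T_{n+1}}$ is left Kan extended from $T_n$. Hence the homotopy colimit over each $T_n$ is $X(v)$. The balls of odd radius are sieves exhausting the tree. Kan extension along the resulting functor $q/v \to \mathbb{N}$ gives a sequence of isomorphisms, so $(q_!X')_v \cong X(v)$.

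Thus $q_!X'$ lifts $X$, and $\Hom(q_!X',Y) = \Hom(X',q^*Y)$ surjects onto $\Hom(X,\dia Y)$. We conclude as in Lemma~\ref{GLUE}.
\end{proof}

\end{document}
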